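\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bfF}{\mathbf F}
\newcommand{\bfZ}{\mathbf Z}
\newcommand{\calA}{\mathcal A}
\newcommand{\calU}{\mathcal U}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\frakv}{\mathfrak v}
\newcommand{\frakw}{\mathfrak w}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pr}{pr}

\title[Hilbert irreducibility in positive characteristic]{Hilbert irreducibility for abelian varieties in positive characteristic}
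\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{12E25, 14G05, 14K15, 11G10, 14G17}

\begin{document}

\begin{abstract}
Let $K$ be a finitely generated field of characteristic $p>0$, let $A$ be an abelian variety over $K$, and let $\Omega\subseteq A(K)$ be a Zariski dense subgroup. We prove Hilbert's irreducibility theorem for separable covers of $A$, with specializations taken in a finite-index coset of $\Omega$. The covers may be wildly ramified, and $A$ may have isotrivial factors. As an application, we prove that every abelian variety over $K$ with Zariski dense rational points has the weak Hilbert property. This extends to positive characteristic the theorem of Corvaja, Demeio, Javanpeykar, Lombardo and Zannier.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fix a prime $p$ and a finitely generated extension $K$ of $\bfF_p$. For a field $k$, we write $k^s\subseteq\ol k$ for a separable and an algebraic closure of $k$. For an abelian variety $A$ over $k$, we write $[m]$ for multiplication by $m$ on $A$. If $p\nmid m$, we regard its kernel $A[m]$ as a $\Gal(k^s/k)$-module. A \textbf{cover} of $A$ is a finite surjective morphism $Y\to A$ such that $Y$ is normal and integral and $k(Y)/k(A)$ is separable. It is \textbf{ramified} if it is not \'etale. A \textbf{finite-index coset} of an abelian group is a coset of a subgroup of finite index.

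\subsection{Hilbert irreducibility via covers of algebraic groups}
Hilbert's irreducibility theorem implies that the rational points of the affine line over a number field cannot all be lifted to finitely many covers of degree at least $2$. For an abelian variety this fails, because by the weak Mordell--Weil theorem all rational points lift to finitely many translates of $[m]$. These covers are \'etale, and Corvaja and Zannier \cite{CZ17} proposed to exclude such covers. Following them, we say that $A$ has the \textbf{weak Hilbert property} over $k$ if
$$A(k)\setminus\bigcup_{i=1}^r\pi_i(Y_i(k))$$
is Zariski dense for every finite family of ramified covers $\pi_i\colon Y_i\to A$. The basic problem is the following:
\begin{question}\label{qu:main}
Let $A$ be an abelian variety over a finitely generated field $k$ such that $A(k)$ is Zariski dense. Does $A$ have the weak Hilbert property? Can the points that do not lift be found in any given Zariski dense subgroup?
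\end{question}

We list some earlier results on this question and on its analogue for linear groups:
\begin{enumerate}
\item For tori in characteristic $0$, the problem is closely tied to Pisot's $d$-th root conjecture, which was proved by Zannier \cite{Zan00} and generalized by Ferretti and Zannier \cite{FZ07}. Corvaja \cite{Cor07} treated all connected linear groups in characteristic $0$. Bary-Soroker and Garzoni \cite{BG23} proved versions for random walks on linear groups, including some over global function fields.
\item In \cite{Zan10}, Zannier proved an irreducibility theorem above Zariski dense cyclic subgroups of tori, and of powers of elliptic curves without complex multiplication, over number fields.
\item In \cite{CDJLZ22}, Corvaja, Demeio, Javanpeykar, Lombardo and Zannier answered Question~\ref{qu:main} affirmatively when $k$ has characteristic $0$.
\item Still in characteristic $0$, there are versions over torsion fields, due to Bary-Soroker, Fehm and Petersen \cite{BFP23}, and over function fields with algebraically closed constant field, due to Javanpeykar \cite{Jav25}.
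\end{enumerate}

To our knowledge, Question~\ref{qu:main} has remained open in positive characteristic. There, covers can be wildly ramified, $[p]$ is inseparable, and the Galois image on a Tate module need not contain an open group of homotheties. We answer both parts of the question affirmatively, for every $p$ and every abelian variety.

\subsection{Stable monodromy and main theorem}
It is convenient to work with Galois covers, and to allow them to be disconnected. In the next two definitions, $A$ is an abelian variety over an arbitrary field $k$ and $G$ is a finite group.

\begin{definition}\label{def:torsor}\leavevmode
\begin{enumerate}
\item A \textbf{$G$-torsor on $A$} is a finite \'etale right $G$-torsor $Z\to U$, where $U\subseteq A$ is a dense open subset.
\item Let $L/k$ be a field extension, let $x\in U(L)$, and let $z\in Z(\ol L)$ lie above $x$. The formula $\sigma(z)=z\cdot\rho(\sigma)$ defines a homomorphism $\rho\colon\Aut(\ol L/L)\to G$. Its image $D_{x,L}$, which is well defined up to conjugacy, is the \textbf{decomposition group} of $x$ over $L$. When $L=k$ we write $D_x$.
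\end{enumerate}
\end{definition}

\begin{definition}\label{def:stable}
Let $Z\to U$ be a $G$-torsor on $A$. Let $F=k(A)$, let $\eta\in U(F)$ be the generic point, and let $\rho\colon\Aut(\ol F/F)\to G$ be defined by a point above $\eta$. For $m\geq1$, let $F_m=\ol k(\eta/m)\subseteq\ol F$, where $\eta/m$ is any preimage of $\eta$ under $[m]$. We set
$$G_m=\rho\bigl(\Aut(\ol F/F_m)\bigr),\qquad G_\infty=\bigcap_{m\geq1}G_m,$$
and call $G_\infty=G_\infty(Z)$ the \textbf{stable monodromy group} of $Z$. The torsor is \textbf{stable} if $G_\infty=G$.
\end{definition}

\begin{remark}\label{rmk:stable}\leavevmode
\begin{enumerate}
\item Two choices of $\eta/m$ differ by a point of $A(\ol k)$. Hence $F_m$ is independent of the choice and is normal over $F$. In particular, $G_\infty$ is normal in $G$ if $Z$ is connected.
\item The torsor $[m]^*Z$ has $[G:G_m]$ geometric connected components. Thus $Z$ is stable if and only if every $[m]^*Z$ is geometrically connected. This is the pull-back condition \textup{(PB)} of \cite{Zan10}.
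\end{enumerate}
\end{remark}

\begin{example}
Let $f\in K(A)$ have a pole of order prime to $p$ along some prime divisor. The equation $y^p-y=f$ defines a wildly ramified cover of $A$ of degree $p$. By Lemma~\ref{lem:etale}, the corresponding $\bfZ/p\bfZ$-torsor is stable.
\end{example}

Our main result says that the stable monodromy group survives specialization:
\begin{theorem}[cf. Theorem~\ref{thm:main}]\label{thm:intro}
Let $A$ be an abelian variety over $K$, let $\Omega\subseteq A(K)$ be a Zariski dense subgroup, and let $Z\to U$ be a $G$-torsor on $A$. There is a finite-index coset $C$ of $\Omega$, contained in $U(K)$, such that $D_\omega$ contains a conjugate of $G_\infty$ for every $\omega\in C$.
\end{theorem}

\begin{remark}
We follow the strategy of Zannier \cite{Zan00,Zan10}, also used in \cite{FZ07,CDJLZ22}. One finds a torsion point with a suitable fiber, and then uses Kummer theory and Chebotarev's theorem to make a point of $\Omega$ congruent to it at some place. The use of the Lang--Weil estimate in this context also goes back to \cite{Zan00}, and the reduction to cyclic $\Omega$ by means of a product decomposition is an idea of \cite{CDJLZ22}.

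Two points make the strategy work in characteristic $p$.
\begin{enumerate}
\item We take the torsion point from one fixed reduction of $A$, over an extension of large prime degree. Its order then has only large prime factors. As a result, we need neither a study of the ramification of the cover nor Kummer theory at $p$ or at any other small prime.
\item At large primes, we prove the required Kummer theory with the eigenvalues of a single Frobenius element in place of homotheties.
\end{enumerate}
\end{remark}

\subsection{Application: the weak Hilbert property}
Passing from torsors to covers, we obtain the answer to Question~\ref{qu:main}:
\begin{theorem}[cf. Theorem~\ref{thm:covers}]\label{thm:introWHP}
Let $A$ be an abelian variety over $K$, let $\Omega\subseteq A(K)$ be a Zariski dense subgroup, and let $\pi_i\colon Y_i\to A$, $1\leq i\leq r$, be covers. There is a finite-index coset $C$ of $\Omega$ such that, for every $\omega\in C$ and every $i$:
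\begin{enumerate}
\item if $\pi_i$ is ramified, then $\pi_i^{-1}(\omega)$ has no $K$-point;
\item if $\pi_i$ factors through no \'etale cover of $A$ of degree at least $2$, then $\pi_i^{-1}(\omega)$ is integral.
\end{enumerate}
In particular, if $A(K)$ is Zariski dense, then $A$ has the weak Hilbert property over $K$.
\end{theorem}

\begin{remark}
Separability cannot be dropped from the definition of a cover. Indeed, if $A\neq0$ then $[p]$ is not \'etale, while every point of the Zariski dense subgroup $p\Omega$ lifts along it.
\end{remark}

We also deduce an analogue of the $d$-th root theorem for functions on abelian varieties (Corollary~\ref{coro:roots}), and a version of both theorems over function fields with constant field $\ol\bfF_p$ (Corollary~\ref{coro:geometric}).

\section{Preliminaries on abelian varieties and Frobenius elements}\label{sec:prelim}
This section collects the results that we quote. By the Lang--N\'eron theorem, $A(K)$ is finitely generated for every abelian variety $A$ over $K$. By Poincar\'e reducibility, every abelian subvariety $B\subseteq A$ admits an abelian subvariety $A'\subseteq A$ such that $A'\times B\to A$ is an isogeny. See \cite{Con06} for both facts over imperfect fields.

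\begin{theorem}[{Zarhin \cite{Zar77}, and \cite{Zar14} for $p=2$}]\label{thm:zarhin}
Let $A$ be an abelian variety over $K$. For all but finitely many primes $\ell$, the $\Gal(K^s/K)$-module $A[\ell]$ is semisimple and the natural map
$$\End_K(A)/\ell\End_K(A)\longrightarrow\End_{\Gal(K^s/K)}(A[\ell])$$
is bijective.
\end{theorem}

\begin{theorem}[{Nori \cite[Theorem E]{Nor87}}]\label{thm:nori}
For every $d\geq1$ there is a constant $c(d)$ with the following property. If $\ell\geq c(d)$ is prime and $\Gamma\subseteq\GL_d(\bfF_\ell)$ is a subgroup acting semisimply on $\bfF_\ell^d$, then $H^1(\Gamma,\bfF_\ell^d)=0$.
\end{theorem}

\begin{definition}\leavevmode
\begin{enumerate}
\item A \textbf{model} of $K$ is a smooth integral affine $\bfF_p$-scheme $S=\Spec R$ with function field $K$. We write $R^s$ for the integral closure of $R$ in $K^s$.
\item Let $v\in S$ be a closed point, with finite residue field $\kappa(v)$, and let $\frakv$ be a prime of $R^s$ above $v$. A \textbf{Frobenius element} at $\frakv$ is an element of $\Gal(K^s/K)$ that preserves $\frakv$ and induces the Frobenius automorphism $x\mapsto x^{|\kappa(v)|}$ on $R^s/\frakv=\ol{\kappa(v)}$.
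\end{enumerate}
\end{definition}

Frobenius elements exist at every $\frakv$. After shrinking $S$, an abelian variety $A$ extends to an abelian scheme $\calA\to S$, all points of $A(K)$ extend to sections, and a $G$-torsor $Z\to U$ on $A$ extends to a finite \'etale $G$-torsor $\calZ\to\calU$ with $\calU\subseteq\calA$ open. We then say that these data are \textbf{spread out} over $S$. A subscript $v$ denotes reduction at $v$.

The local ring $R^s_\frakv$ is strictly henselian. Hence reduction modulo $\frakv$ is bijective on $A[m]$ for $p\nmid m$, and on the fiber of $\calZ$ above any point of $\calU(R^s_\frakv)$. It transforms the action of a Frobenius element into that of the Frobenius automorphism. By Weil's theorem, the characteristic polynomial of a Frobenius element on $A[\ell]$, for $\ell\neq p$, is the reduction of a monic integer polynomial which is independent of $\ell$ and whose complex roots have absolute value $|\kappa(v)|^{1/2}$.

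Let $W\to V$ be a finite \'etale $G$-torsor over a finite field $\kappa$, and let $g\in G$. We say that $x\in V(\kappa)$ \textbf{has Frobenius $g$} if the Frobenius automorphism over $\kappa$ sends some point $z\in W(\ol\kappa)$ above $x$ to $zg$.

\begin{lemma}\label{lem:frob}
Let $A$ and $Z\to U$ be spread out over $S$, let $\omega\in A(K)$, and let $v\in S$ be a closed point. If $\omega_v$ lies in $\calU(\kappa(v))$ and has Frobenius $g$, then $\omega\in U(K)$ and $D_\omega$ contains a conjugate of $g$.
\end{lemma}
\begin{proof}
Since $\calU$ is open, $\omega$ lies in $\calU(R^s_\frakv)$ for $\frakv$ above $v$. A Frobenius element at $\frakv$ acts on the fiber above $\omega$ as the Frobenius automorphism acts on the fiber above $\omega_v$.
\end{proof}

We need two forms of Chebotarev's theorem. The second is a consequence of the Lang--Weil estimate.
\begin{theorem}[{cf. \cite[Theorem 7]{Ser65}, \cite{LW54}, \cite[Section 9.7]{KS99}}]\label{thm:cheb}\leavevmode
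\begin{enumerate}
\item Suppose that $K$ is infinite. Let $L\subseteq K^s$ be a finite Galois extension of $K$ and let $S$ be any model of $K$. Every element of $\Gal(L/K)$ is the restriction of a Frobenius element at a prime above some closed point of $S$.
\item Let $W\to V$ be a finite \'etale $G$-torsor of smooth varieties of positive dimension over $\bfF_q$, with $W$ geometrically connected. For every $g\in G$ and every sufficiently large integer $t$, some point of $V(\bfF_{q^t})$ has Frobenius $g$ over $\bfF_{q^t}$.
\end{enumerate}
\end{theorem}

Finally, we use the following fact \cite[Proposition 9.7.8]{EGA}. For a morphism of finite type to an integral noetherian scheme, the number of geometric irreducible components of the fibers is constant over a dense open subset. All fibers to which we apply this are smooth, so their geometric irreducible and connected components coincide.

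\section{Stable monodromy groups and stable torsors}\label{sec:stable}
In this section $k$ is an arbitrary field, and we keep the notation of Definition~\ref{def:stable}. Put $F_\infty=\bigcup_mF_m$. By compactness, $G_\infty=\rho(\Aut(\ol F/F_\infty))$.

\begin{lemma}\label{lem:stable}
Let $Z$ be a $G$-torsor on $A$.
\begin{enumerate}
\item One has $G_\infty=G_m$ whenever $|G|$ divides $m$. In particular, $Z$ is stable if and only if its pull-back along multiplication by $|G|$ is geometrically connected.
\item Up to conjugacy, $G_\infty$ is unchanged by an algebraic extension of $k$, by translation by a point of $A(k)$, and by pull-back along an isogeny.
\item There are an integer $m\geq1$ and a finite extension $L/k$ such that some connected component of $[m]^*Z_L$ is a stable $G_\infty$-torsor on $A_L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The automorphisms of $F_m/F_1$ are the translations by the $m$-torsion points of $A(\ol k)$. Hence $T=\Aut(F_\infty/F_1)$ is the Tate module of the divisible group $A(\ol k)_{\mathrm{tors}}$, and $\Aut(F_\infty/F_m)=mT$. The map $\rho$ induces a surjection $T\to G_1/G_\infty$ which sends $mT$ onto $G_m/G_\infty$. This image is trivial if $|G|$ divides $m$.

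(2) None of these operations changes the field $F_\infty$. For translations, this holds because $A(\ol k)$ is divisible. For isogenies, it holds because every isogeny is a factor of some $[m]$.

(3) Take $m=|G|$ and fix $\eta/m$. The field $F_m$ is the union of the fields $L(\eta/m)$ with $L/k$ finite. By (1) and compactness, $\rho(\Aut(\ol F/L(\eta/m)))=G_\infty$ for some $L$. Thus $[m]^*Z_L$ has a connected component with stabilizer $G_\infty$, defined by the restriction of $\rho$. It is stable, since $\rho(\Aut(\ol F/F_\infty))=G_\infty$.
\end{proof}

\begin{lemma}\label{lem:etale}
Let $Y\to A$ be a cover with $k(Y)\subseteq F_\infty$. Then $Y\to A$ is \'etale.
\end{lemma}
\begin{proof}
Choose $m$ with $k(Y)\subseteq F_m$. Let $A_1$ be the quotient of $A$ by the identity component of the group scheme $\ker[m]$. Then $[m]$ factors as $A\to A_1\to A$, where the first isogeny is purely inseparable and the second is \'etale. So $F_m$ is purely inseparable over $k^s(A_1)$. Since $k(Y)/F$ is separable, we get $k(Y)\subseteq L(A_1)$ for some finite separable extension $L/k$. Hence $Y$ is an intermediate cover of the connected \'etale cover $(A_1)_L\to A$, and is therefore \'etale.
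\end{proof}

The last lemma of this section will let us recover a decomposition group from the conjugacy classes that it meets.
\begin{lemma}\label{lem:jordan}
Let $N$ be a normal subgroup of $G$, and let $D$ be a subgroup with $ND=G$. If every element of $N$ is $G$-conjugate to an element of $D$, then $D=G$.
\end{lemma}
\begin{proof}
Since $G=ND$, every conjugate of $D$ has the form $uDu^{-1}$ with $u\in N$. So $N$ is the union of the $N$-conjugates of $D\cap N$. By Jordan's lemma, a finite group is not the union of the conjugates of a proper subgroup. Hence $N\subseteq D$, and $D=G$.
\end{proof}

\section{Kummer theory at large primes}\label{sec:kummer}
Let $A\neq0$ be an abelian variety over $K$. For $p\nmid n$, put $\Gamma_n=\Gal(K(A[n])/K)$. We use the method of Bashmakov and Ribet \cite{Rib79}, which derives Kummer theory from the vanishing of a cohomology group. We need this vanishing uniformly in the level $n$, whose prime factors are not under our control. The idea of obtaining such vanishing from the absolute values of Frobenius eigenvalues is due to Serre \cite{Ser71}, in the $\ell$-adic setting.

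\begin{lemma}\label{lem:H1}
For every sufficiently large prime $\ell$, one has $H^1(\Gamma_n,A[\ell])=0$ for all positive multiples $n$ of $\ell$ that are prime to $p$.
\end{lemma}
\begin{proof}
Put $d=2\dim A$. Spread out $A$, and let $\varphi$ be a Frobenius element at a prime above a closed point with residue field $\bfF_q$. Let $\alpha_1,\dots,\alpha_d$ be the roots of its characteristic polynomial. Since $|\alpha_i|=q^{1/2}$, the rational integers
$$\prod_i(\alpha_i^{d!}-1)\qquad\text{and}\qquad\prod_{i,j,k}(\alpha_i\alpha_j-\alpha_k)$$
are nonzero. Let $\ell>\max(d,p,c(d))$ be a prime that divides neither of them and for which $A[\ell]$ is semisimple. Then:
\begin{enumerate}
\item[(a)] $\varphi^{d!}-1$ is invertible on $A[\ell]$;
\item[(b)] the actions of $\varphi$ on $A[\ell]$ and, by conjugation, on $\End(A[\ell])$ have no common eigenvalue in $\ol\bfF_\ell$;
\item[(c)] $H^1(\Gamma_\ell,A[\ell])=0$, by Theorem~\ref{thm:nori}.
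\end{enumerate}
Write $n=\ell^en'$ with $\ell\nmid n'$, and let $\Delta=\ker(\Gamma_n\to\Gamma_\ell)$. By (c) and the inflation-restriction sequence, it suffices to show that every $\Gamma_n$-equivariant homomorphism $f\colon\Delta\to A[\ell]$ is zero.

For $1\leq i\leq e$, let $\Delta_i$ be the subgroup of $\Gamma_n$ acting trivially on $A[\ell^in']$. Then $\Delta_e=1$, and for $i<e$ the quotient $\Delta_i/\Delta_{i+1}$ embeds $\Gamma_n$-equivariantly in $\End(A[\ell])$. By (b), it admits no nonzero $\varphi$-equivariant homomorphism to $A[\ell]$. Descending induction on $i$ gives
\begin{equation}\label{eq:delta}
f(\Delta_1)=0.
\end{equation}

Let $\Sigma$ be a Sylow $\ell$-subgroup of $\Delta$. Since $f(\Delta)$ is an $\ell$-group, $f(\Delta)=f(\Sigma)$. By the Frattini argument, some $\psi\in\varphi\Delta$ normalizes $\Sigma$. Take $s\in\Sigma$ and put
$$u=\psi^{d!}s\psi^{-d!}s^{-1}\in\Sigma.$$
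We claim that $u\in\Delta_1$. Let $\ell'$ be a prime dividing $n'$. The representation of the $\ell$-group $\Sigma$ on $A[\ell']\otimes\ol\bfF_{\ell'}$ is semisimple, and the degrees of its irreducible constituents are powers of $\ell$. As $\ell>d$, it is a sum of characters. The element $\psi$ permutes the corresponding eigenspaces, of which there are at most $d$. So $\psi^{d!}$ preserves each of them. Since $s$ acts on each by a scalar, $u$ acts trivially on $A[\ell']$. The automorphisms of $A[\ell'^j]$ that are trivial on $A[\ell']$ form an $\ell'$-group, while the order of $u$ is a power of $\ell$. Hence $u$ acts trivially on $A[n']$, which proves the claim.

By \eqref{eq:delta}, and because $\psi$ and $\varphi$ agree on $A[\ell]$, we obtain
$$0=f(u)=(\varphi^{d!}-1)f(s).$$
Now (a) gives $f(s)=0$. Thus $f=0$.
\end{proof}

\begin{proposition}\label{prop:kummer}
Let $P\in A(K)$ generate a Zariski dense subgroup. There is a constant $\ell_0\geq p$ with the following property. If all prime factors of $m\geq1$ exceed $\ell_0$, and if $P'\in A(K^s)$ satisfies $mP'=P$, then the homomorphism
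$$\xi\colon\Gal\bigl(K^s/K(A[m^2])\bigr)\longrightarrow A[m],\qquad\tau\longmapsto\tau(P')-P'$$
is surjective.
\end{proposition}
\begin{proof}
The map $\End_K(A)\to A(K)$, $\beta\mapsto\beta(P)$, is injective because $\bfZ P$ is Zariski dense. Its cokernel is finitely generated, so it has no $\ell$-torsion for large $\ell$. For such $\ell$,
\begin{equation}\label{eq:saturated}
\beta(P)\in\ell A(K)\quad\Longrightarrow\quad\beta\in\ell\End_K(A).
\end{equation}
Choose $\ell_0\geq p$ so that \eqref{eq:saturated}, Theorem~\ref{thm:zarhin} and Lemma~\ref{lem:H1} hold for all primes $\ell>\ell_0$.

A subgroup of $A[m]$ is the whole group if it surjects onto $A[m]/\ell A[m]$ for every prime $\ell\mid m$. So it suffices to show that $\xi_\ell=(m/\ell)\xi$ has image $A[\ell]$ for each such $\ell$. The map $\xi_\ell$ is the restriction to $K(A[m^2])$ of the class of $P$ under the Kummer injection
$$A(K)/\ell A(K)\hookrightarrow H^1(\Gal(K^s/K),A[\ell]).$$
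In particular, its image is a $\Gal(K^s/K)$-submodule of $A[\ell]$.

Suppose that this submodule is proper. By Theorem~\ref{thm:zarhin}, it is killed by some $\beta\in\End_K(A)\setminus\ell\End_K(A)$. The Kummer class of $\beta(P)$ then restricts to zero over $K(A[m^2])$. So it comes from $H^1(\Gamma_{m^2},A[\ell])$, which vanishes by Lemma~\ref{lem:H1}. Hence $\beta(P)\in\ell A(K)$, contrary to \eqref{eq:saturated}.
\end{proof}

\section{Main theorem}\label{sec:main}
We now prove Theorem~\ref{thm:intro}. The arithmetic part of the proof is Proposition~\ref{prop:cyclic}: if a point generates a Zariski dense subgroup, then the reductions of its multiples realize every element of the group of a stable torsor as a Frobenius. A general Zariski dense subgroup need not contain such a point. We deal with it by induction on the dimension, applying the proposition along the cosets of an abelian subvariety.

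\begin{proposition}\label{prop:cyclic}
Let $A\neq0$ be an abelian variety over $K$, let $P\in A(K)$ generate a Zariski dense subgroup, and let $Z\to U$ be a stable $G$-torsor on $A$. Suppose that these data are spread out over a model $S$. For every $g\in G$, there are a closed point $v\in S$ and an integer $n$ such that $nP_v$ lies in $\calU(\kappa(v))$ and has Frobenius $g$.
\end{proposition}
\begin{proof}
The field $K$ is infinite, since $P$ has infinite order. We are free to shrink $S$.

\emph{Step 1: a torsion point whose order has only large prime factors.}
After shrinking $S$, the pull-back of $\calZ$ along multiplication by $|G|$ has geometrically irreducible fibers over $S$. Fix a closed point $w\in S$, with residue field $\bfF_q$. By Lemma~\ref{lem:stable}(1), $\calZ_w$ is a stable $G$-torsor on $\calA_w$. Put
$$h=|\calA_w(\bfF_q)|,\qquad \ell_1=\max(\ell_0,h,|G|),$$
where $\ell_0$ is given by Proposition~\ref{prop:kummer}. For a prime $t$, put
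$$m=[\calA_w(\bfF_{q^t}):\calA_w(\bfF_q)].$$

We claim that all prime factors of $m$ exceed $\ell_1$ if $t$ is large. Let $X$ be the set of $y\in\calA_w(\ol\bfF_q)$ such that $\ell y\in\calA_w(\bfF_q)$ for some prime $\ell\leq\ell_1$. This set is finite and independent of $t$. If a prime $\ell\leq\ell_1$ divides $m$, then $X$ contains a point of $\calA_w(\bfF_{q^t})\setminus\calA_w(\bfF_q)$. As $t$ is prime, this point has degree exactly $t$ over $\bfF_q$. This is possible for only finitely many $t$, which proves the claim.

The torsor $[h]^*\calZ_w$ is geometrically connected, because $\calZ_w$ is stable. By Theorem~\ref{thm:cheb}(2), for large $t$ there is $x'\in\calA_w(\bfF_{q^t})$ such that $x=hx'$ lies in $\calU_w$ and has Frobenius $g$ over $\bfF_{q^t}$. Fix a prime $t$ large enough for this and for the claim. Since $|\calA_w(\bfF_{q^t})|=hm$ and $\gcd(h,m)=1$, we have $mx=0$, and the group $\calA_w(\bfF_{q^t})[m^2]$ is killed by $m$. Note also that $p\nmid m$.

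Let $\varphi$ be a Frobenius element at a prime $\frakw$ above $w$, and put $\sigma_0=\varphi^t$. Let $\zeta\in A[m]$ be the point that reduces to $x$ modulo $\frakw$. Then $\zeta\in\calU(R^s_\frakw)$. By the properties of reduction recalled in Section~\ref{sec:prelim}, there is $z\in Z(K^s)$ above $\zeta$ such that
\begin{equation}\label{eq:sigma0}
\sigma_0(\zeta)=\zeta,\qquad\sigma_0(z)=zg,\qquad m\cdot A[m^2]^{\sigma_0}=0.
\end{equation}
Here $A[m^2]^{\sigma_0}$ denotes the subgroup fixed by $\sigma_0$.

\emph{Step 2: modification of $\sigma_0$.}
Let $M=K(A[m^2])$, and choose $Q\in A(K^s)$ with $mQ=P-\zeta$. The point $Q$ differs from an $m$-th division point of $P$ by an element of $A[m^2]$. By Proposition~\ref{prop:kummer}, the map $\tau\mapsto\tau(Q)-Q$ is therefore an isomorphism from $\Gal(M(Q)/M)$ onto $A[m]$. On the other hand, $M(z)/M$ is Galois of degree dividing $|G|$, which is prime to $m$. So $M(Q)$ and $M(z)$ are linearly disjoint over $M$.

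Since $\sigma_0$ fixes $P-\zeta$, we have $\sigma_0^{-1}(Q)-Q\in A[m]$. Hence there is $\tau\in\Gal(K^s/M)$ with $\tau(z)=z$ and $\tau(Q)=\sigma_0^{-1}(Q)$. By \eqref{eq:sigma0}, the element $\sigma=\sigma_0\tau$ satisfies
\begin{equation}\label{eq:sigma}
\sigma(Q)=Q,\qquad\sigma(\zeta)=\zeta,\qquad\sigma(z)=zg,\qquad m\cdot A[m^2]^{\sigma}=0.
\end{equation}

\emph{Step 3: choice of $v$ and $n$.}
Let $L/K$ be a finite Galois extension containing $M(Q,z)$. Shrink $S$ so that $\zeta$ extends to a point of $\calU$, and $Q$ to a point of $\calA$, over the normalization of $S$ in $L$. By Theorem~\ref{thm:cheb}(1), there are a closed point $v\in S$ and a prime $\frakv$ above it with a Frobenius element that agrees with $\sigma$ on $L$. Let $\ol Q$ and $\ol\zeta$ be the reductions of $Q$ and $\zeta$ modulo $\frakv$, and let $J$ be the finite group $\calA_v(\kappa(v))$. By \eqref{eq:sigma}:
\begin{enumerate}
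\item[(a)] $\ol Q$ and $\ol\zeta$ belong to $J$, and $P_v=\ol\zeta+m\ol Q$;
\item[(b)] $\ol\zeta$ lies in $\calU(\kappa(v))$ and has Frobenius $g$;
\item[(c)] $J[m^2]=J[m]$.
\end{enumerate}
By (c), the group $mJ$ has no nonzero $m$-torsion, so its order is prime to $m$. Choose $n$ with $n\equiv1\pmod m$ and $n\equiv0\pmod{|mJ|}$. Then (a) gives $nP_v=\ol\zeta$, and we conclude by (b).
\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be an abelian variety over $K$, let $\Omega\subseteq A(K)$ be a Zariski dense subgroup, and let $Z\to U$ be a $G$-torsor on $A$. There is a finite-index coset $C$ of $\Omega$, contained in $U(K)$, such that $D_\omega$ contains a conjugate of $G_\infty$ for every $\omega\in C$.
\end{theorem}
\begin{proof}
We argue by induction on $\dim A$, for all $K$ at once. If $A=0$, then $G_\infty$ is trivial and there is nothing to prove. Suppose that $A\neq0$. The group $\Omega$ is finitely generated, and each of its finite-index cosets is Zariski dense. We are free to shrink $U$.

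\emph{Step 1: reductions.}
Let $L/K$ be a finite extension and let $\lambda\colon A_1\to A_L$ be an isogeny. Put $\Omega_1=\{x\in A_1(L)\mid\lambda(x)\in\Omega\}$. There is an isogeny $\mu$ with $\lambda\mu=[e]$ for some $e\geq1$, and $\mu(\Omega)\subseteq\Omega_1$. So $\Omega_1$ is Zariski dense, and $\lambda$ maps finite-index cosets of $\Omega_1$ onto finite-index cosets of $\Omega$. Moreover, the decomposition group over $L$ of $x\in\Omega_1\cap\lambda^{-1}(U)$ in $\lambda^*Z_L$ is conjugate to a subgroup of $D_{\lambda(x)}$. By Lemma~\ref{lem:stable}(2), we may therefore replace $(K,A,\Omega,Z)$ by $(L,A_1,\Omega_1,\lambda^*Z_L)$.

By Lemma~\ref{lem:stable}(3), after such a replacement and passing to a connected component, we may assume that $Z$ is stable. We must then show that $D_\omega=G$ on a finite-index coset.

Choose $P\in\Omega$ of infinite order. After replacing $P$ by a multiple, the Zariski closure of $\bfZ P$ is a nonzero abelian subvariety $B$. By Poincar\'e reducibility and a further replacement, we may assume that
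$$A=A'\times B,\qquad(0,P)\in\Omega.$$
Let $k'=K(A')$, and let $Z_{k'}$ be the restriction of $Z$ to the generic fiber of $\pr_1\colon A\to A'$. It is a connected $G$-torsor on $B_{k'}$, so $N=G_\infty(Z_{k'})$ is a normal subgroup of $G$. We make one more replacement, along the isogeny $(a,b)\mapsto(a,|G|b)$. By Lemma~\ref{lem:stable}(1) and (2), we then have
\begin{equation}\label{eq:N}
G_1(Z_{k'})=G_\infty(Z_{k'})=N.
\end{equation}
The torsor $Z$ is still stable, and $(0,P)$ still belongs to $\Omega$.

\emph{Step 2: the quotient $G/N$.}
Let $F=K(A)=k'(B)$ and $E=K(Z)$. By \eqref{eq:N}, the separable extension $E^N$ of $F$ is contained in $F\cdot(k')^s$. Since $F/k'$ is regular, $E^N=F\cdot E'$ for a Galois extension $E'/k'$ with group $G/N$. So there is a $G/N$-torsor $Z'$ on $A'$ such that, after shrinking $U$,
\begin{equation}\label{eq:quotient}
Z/N\cong(\pr_1^*Z')|_U.
\end{equation}
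The torsor $Z'$ is stable, because each $[m]^*Z'$ is dominated by the geometrically irreducible variety $[m]^*Z$. Apply the induction hypothesis to $A'$, $\pr_1(\Omega)$ and $Z'$, and take the preimage in $\Omega$ of the resulting coset. We obtain a finite-index coset $C_0$ of $\Omega$ such that
\begin{equation}\label{eq:ND}
ND_\omega=G\qquad\text{for all }\omega\in C_0\cap U(K).
\end{equation}

\emph{Step 3: the elements of $N$.}
For $a\in A'(K)$, let $Z_a$ be the restriction of $Z$ to $\{a\}\times B$. The number of geometric components of the fibers over $A'$ is generically constant. So, by \eqref{eq:N}, there is a dense open subset $V\subseteq A'$ such that, for $a\in V(K)$, $Z_a$ is a $G$-torsor on $B$ whose pull-back along multiplication by $|G|$ has $[G:N]$ geometric components. By Lemma~\ref{lem:stable}(1), $G_\infty(Z_a)$ has order $|N|$. By \eqref{eq:quotient}, $Z_a/N$ is trivial over $\ol K$, so $G_\infty(Z_a)\subseteq N$. Hence
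$$G_\infty(Z_a)=N\qquad\text{for all }a\in V(K).$$

Let $g\in N$ and let $C$ be any finite-index coset of $\Omega$. We claim that $C$ contains a finite-index coset $C'\subseteq U(K)$ such that $D_\omega$ contains a conjugate of $g$ for all $\omega\in C'$.

Since $C$ is Zariski dense, we can choose $(a,b)\in C$ with $a\in V(K)$. Choose $j\geq1$ such that $(a,b+njP)\in C$ for all $n\in\bfZ$. By Lemma~\ref{lem:stable}(2) and (3), there are a finite extension $L/K$ and an integer $m\geq1$ such that the pull-back of $Z_L$ along
$$\iota\colon B_L\longrightarrow A_L,\qquad x\longmapsto(a,b+mx)$$
has a connected component $Z''$ which is a stable $N$-torsor on $B_L$. Spread out $A_L$, $B_L$, $\iota$, the two torsors and the $N$-equivariant map $Z''\to Z_L$ over a model $S$ of $L$.

The point $jP$ generates a Zariski dense subgroup of $B_L$. Proposition~\ref{prop:cyclic}, applied to $jP$ and $Z''$, gives a closed point $v\in S$ and an integer $n$ such that the reduction of $njP$ at $v$ has Frobenius $g$ for $Z''$. Put $\omega^*=\iota(njP)\in C$. Then $\omega^*_v$ lies in $\calU(\kappa(v))$ and has Frobenius $g$ for $Z$. Since $\calA_v(\kappa(v))$ is finite,
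$$C'=\{\omega\in C\mid\omega_v=\omega^*_v\}$$
is a finite-index coset of $\Omega$. By Lemma~\ref{lem:frob} over $L$, every $\omega\in C'$ lies in $U$, and $D_{\omega,L}\subseteq D_\omega$ contains a conjugate of $g$. This proves the claim.

\emph{Step 4: conclusion.}
Starting from $C_0$, apply the claim successively to all $g\in N$. We obtain a finite-index coset $C\subseteq C_0\cap U(K)$ such that, for $\omega\in C$, every element of $N$ is conjugate to an element of $D_\omega$. By \eqref{eq:ND} and Lemma~\ref{lem:jordan}, $D_\omega=G$ for all $\omega\in C$.
\end{proof}

\begin{remark}
One can find $C$ inside any prescribed finite-index coset $\omega_0+\Omega_0$ of $\Omega$. It suffices to apply the theorem to $\Omega_0$ and to the translate of $Z$ by $\omega_0$.
\end{remark}

\section{Application: rational points on covers of abelian varieties}\label{sec:application}
We first deduce Theorem~\ref{thm:introWHP}, in a form that describes the fibers of an arbitrary cover. We then treat equations with coefficients in $K(A)$, and function fields over $\ol\bfF_p$.

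\subsection{Fibers of covers}
\begin{theorem}\label{thm:covers}
Let $A$ be an abelian variety over $K$, let $\Omega\subseteq A(K)$ be a Zariski dense subgroup, and let $\pi_i\colon Y_i\to A$, $1\leq i\leq r$, be covers. There are factorizations $Y_i\to Y_i'\to A$ of the $\pi_i$, with $Y_i'\to A$ an \'etale cover, and a finite-index coset $C$ of $\Omega$ with the following property. For every $\omega\in C$, the fiber of $Y_i\to Y_i'$ over each point of $Y_i'$ above $\omega$ is the spectrum of a separable field extension of degree $[K(Y_i):K(Y_i')]$. In particular, Theorem~\ref{thm:introWHP} holds.
\end{theorem}
\begin{proof}
Let $E\subseteq\ol F$ be a finite Galois extension of $F=K(A)$ containing copies of all the fields $K(Y_i)$. Put $G=\Gal(E/F)$ and $H_i=\Gal(E/K(Y_i))$. Over a sufficiently small dense open subset $U\subseteq A$, the normalization $Z$ of $U$ in $E$ is a connected $G$-torsor, and $\pi_i^{-1}(U)=Z/H_i$. The group $G_\infty$ is normal in $G$, with fixed field $E\cap F_\infty$. Let $Y_i'$ be the normalization of $A$ in the fixed field of $G_\infty H_i$. Then $\pi_i$ factors through $Y_i'$, and $Y_i'\to A$ is \'etale by Lemma~\ref{lem:etale}.

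Let $C$ be given by Theorem~\ref{thm:main}, and let $\omega\in C$. The points of $Y_i$ above $\omega$ correspond to the orbits of $D_\omega$ on $G/H_i$. Those of $Y_i'$ correspond to its orbits on $G/G_\infty H_i$. Since $G_\infty$ is normal and contained in $D_\omega$, the natural map between these sets of orbits is bijective. So exactly one point of $Y_i$ lies over each point of $Y_i'$ above $\omega$. As $Y_i\to Y_i'$ is finite \'etale above $U$, the first assertion follows.

If $\pi_i$ is ramified, then $[K(Y_i):K(Y_i')]\geq2$, so $\pi_i^{-1}(\omega)$ has no $K$-point. If $\pi_i$ factors through no \'etale cover of degree at least $2$, then $Y_i'=A$, so $\pi_i^{-1}(\omega)$ is integral. Finally, $C$ is Zariski dense, which gives the weak Hilbert property.
\end{proof}

\subsection{Equations in $K(A)$}
The following statement is an analogue, for abelian varieties in characteristic $p$, of the theorems of \cite{Zan00,FZ07} on linear recurrences.
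\begin{corollary}\label{coro:roots}
Let $\Omega\subseteq A(K)$ be a Zariski dense subgroup, and let
$$\Phi(T)=T^d+f_1T^{d-1}+\cdots+f_d\in K(A)[T]$$
be separable. Suppose that every finite-index coset of $\Omega$ contains a point $\omega$ at which the $f_i$ are defined and for which $T^d+f_1(\omega)T^{d-1}+\cdots+f_d(\omega)$ has a root in $K$. Then there are $m\geq1$ and $y\in\ol K(A)$ such that
$$y^d+(f_1\circ[m])y^{d-1}+\cdots+f_d\circ[m]=0.$$
\end{corollary}
\begin{proof}
Let $G$ be the Galois group of $\Phi$ over $F=K(A)$. Its splitting field defines a connected $G$-torsor over the open set $U$ where the $f_i$ are defined and the discriminant of $\Phi$ does not vanish. For $\omega\in U(K)$, the specialized polynomial has a root in $K$ if and only if $D_\omega$ fixes a root of $\Phi$. Taking $\omega$ in the coset given by Theorem~\ref{thm:main}, we see that $G_\infty$ fixes a root of $\Phi$. This root lies in some $F_m$, which is the assertion.
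\end{proof}

\begin{example}
Let $P\in A(K)$ generate a Zariski dense subgroup, and let $f\in K(A)$. Below, $n$ runs over the positive integers such that $f$ is defined at $nP$.
\begin{enumerate}
\item If $p\nmid d$ and every $f(nP)$ is a $d$-th power in $K$, then $f\circ[m]$ is a $d$-th power in $\ol K(A)$ for some $m\geq 1$.
\item If every $f(nP)$ has the form $u^p-u$ with $u\in K$, then $f\circ[m]=y^p-y$ for some $m\geq1$ and some $y\in\ol K(A)$.
\end{enumerate}
\end{example}

\subsection{Function fields over $\ol\bfF_p$}
Although the proof relies on finite residue fields, the conclusion persists after extending the constants to $\ol\bfF_p$.
\begin{corollary}\label{coro:geometric}
Theorems~\ref{thm:main} and~\ref{thm:covers} remain true if $K$ is replaced by a finitely generated extension $\mathcal K$ of $\ol\bfF_p$, provided that $\Omega$ is finitely generated.
\end{corollary}
\begin{proof}
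The abelian variety, the torsor and the points of $\Omega$ are defined over a finitely generated field $K$ with $K\ol\bfF_p=\mathcal K$. Let $\bfF_q$ be the constant field of $K$, and put $L=K\bfF_{q^{|G|}}$. For $\omega\in U(K)$, the group $D_{\omega,K}/D_{\omega,\mathcal K}$ is a quotient of $\Gal(\mathcal K/K)\cong\widehat\bfZ$ of order dividing $|G|$. Hence $D_{\omega,L}=D_{\omega,\mathcal K}$. So Theorem~\ref{thm:main} over $L$ gives the same statement over $\mathcal K$. The deduction of Theorem~\ref{thm:covers} from it is valid over any field.
\end{proof}

\begin{remark}
Finite generation is needed in Corollary~\ref{coro:geometric}. If $A$ and a ramified cover of it are defined over $\ol\bfF_p$, then every point of the Zariski dense subgroup $A(\ol\bfF_p)$ lifts to the cover.
\end{remark}

\end{document}
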